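\documentclass[aps,prl,twocolumn,amsmath,amssymb]{revtex4}
\begin{document}

\title{Phase field approach of arbitrary order for intracellular dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Existing phase field models for diffusion in a closed cell are accurate to second order in the interface width $\xi$. We construct a local, conservative and dissipative model of any prescribed order, for smooth cells in any dimension. With $N$ auxiliary fields at the interface, the error is proved to be $O(\xi^{2N+3})$ at interior points and $O(\xi^{N+3/2})$ in the energy norm. At fixed $\xi$ it decreases faster than any power of $1/N$. The energy estimate in $\xi$ extends to nonlinear membrane kinetics, including a model for chemotaxis. A variant without auxiliary fields is of fifth order at interior points and, for zero flux, obeys the maximum principle.
\end{abstract}

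\maketitle

Diffuse interfaces offer a way of solving boundary value problems without fitting a mesh to the boundary. For diffusion in a cell with an impermeable membrane, Kockelkoren, Levine and Rappel \cite{klr} proposed the equation
\begin{equation}
\phi\,\partial_t u=\nabla\cdot[D\phi\nabla u],
\label{old}
\end{equation}
where the phase field $\phi$ drops from one to zero across a layer of width $\xi$. They argued that the boundary condition is met up to $O(\xi)$. The idea has since been applied to cardiac waves \cite{heart} and extended to general boundary conditions as the diffuse domain method \cite{li}. Matched asymptotics give an error $O(\xi^2)$ for flux conditions \cite{ll}. The rigorous rates are $\xi^{3/2}$ in the weighted $H^1$ norm for elliptic problems \cite{bes}, and $\xi^2$ and $\xi$ in the weighted $L^2$ and $H^1$ norms for parabolic ones \cite{hjx}. Convergence is also known for a linear bulk-surface system \cite{als}. Corrected models for other interface conditions aim at second order \cite{ygl,nph}, and for no-slip walls more has been gained by extrapolating between runs \cite{hvb}. To our knowledge, no phase field model for a flux condition on a curved boundary has been shown to exceed second order.

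In this Report we show that every order can be reached, and that the interface need not even become thin for the model to converge. We treat the zero-flux problem first, then production and damping, and then the chemotaxis model studied in \cite{klr}. The results are analytical and concern the continuum equations.

Several of our ingredients have precedents. A change of coordinates can be absorbed into a material tensor \cite{wp}, and tensors built from the Hessian of the distance function are used for equations on surfaces \cite{greer}. Tensorial mobilities \cite{nph}, corrective normal currents \cite{karma} and tuned profiles \cite{kr,hvb} are known remedies for first order errors. Expansion along the normal underlies high order finite element methods with a sharp boundary \cite{bdt}. What we add is a map that reduces the whole error to one missing current, and a stable local equation that restores this current to any order.

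We begin with the definition of the model. The cell is a bounded domain $\Omega$ with smooth boundary $\Gamma$. In units where $D=1$, the concentration obeys
\begin{equation}
\partial_t c=\nabla^2c\ \ \text{in }\Omega,\qquad
\hat n\cdot\nabla c=0\ \ \text{on }\Gamma .
\label{sharp}
\end{equation}
We assume that $c$ is smooth on $\bar\Omega\times[0,T]$. Let $d$ be the signed distance to $\Gamma$, negative inside, and put $\hat n=\nabla d$ and $\partial_n=\hat n\cdot\nabla$. We fix $\xi_0$ such that $d$ is smooth for $|d|\le2\xi_0$, and take $\xi\le\xi_0$. The interface is the layer $L=\{|d|<\xi\}$.

The phase field is $\phi=\varphi(\zeta)$ with $\zeta=d/\xi$. The profile $\varphi$ is a nonincreasing $C^2$ function that is positive for $\zeta<1$, vanishes for $\zeta\ge1$, and satisfies $\varphi(\zeta)+\varphi(-\zeta)=1$. An example is $\frac12-\frac12\tanh(2\zeta/\sqrt{1-\zeta^2})$ for $|\zeta|<1$. From it we build
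\begin{gather}
s=\int_{d/\xi}^{\infty}\varphi\,d\zeta,\qquad \omega=1-\phi^2,\nonumber\\
X=x-(d+\xi s)\hat n,\label{geo}\\
M=I-(d+\xi s)\nabla\nabla d,\qquad J=\det M.\nonumber
\end{gather}
For $d\le-\xi$ one has $d+\xi s=0$, so that $X=x$, $M=I$ and $\omega=0$. Across $L$ the variable $s$ falls from 1 to 0, and monotonicity of $\varphi$ gives
\begin{equation}
s\le2\phi\quad\text{in }L.
\label{sphi}
\end{equation}

For an integer $N\ge0$ we introduce fields $p=(p_1,\dots,p_N)$ on $L$ and write $q_p=\sum_{k=1}^Ns^kp_k$. The model is
\begin{align}
\phi J\,\partial_tu&=\nabla\cdot\left[J\left(\phi M^{-2}\nabla u+\omega q_p\hat n\right)\right],\label{mu}\\
\xi^2\nabla\cdot(\hat n\,\partial_np_k)&=J\omega s^k\left(\phi q_p-\partial_nu\right).\label{mp}
\end{align}
Equation (\ref{mu}) is solved where $\phi>0$, starting from $u(x,0)=c(X(x),0)$. At the edges of $L$ we take $\partial_np_k=0$. Nothing is imposed on $\Gamma$.

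Let $e(x,t)=u(x,t)-c(X(x),t)$. We make three claims. First, for $t\le T$,
\begin{equation}
\int\phi\,e^2dx+\int_0^t\!\!\int\phi\,|\nabla e|^2dx\,dt\le C\xi^{2N+3}.
\label{claim1}
\end{equation}
Here and below $C$ may depend on $\Omega$, $\varphi$, $N$, $T$ and the sharp problem, but never on $\xi$. Second, at fixed $\xi$ the left side of (\ref{claim1}) is $O(N^{-r})$ for every $r$. Third, at all points of the cell farther than $d_0$ from $\Gamma$, and for $\xi\le d_0/2$,
\begin{equation}
|u(x,t)-c(x,t)|\le C(d_0)\,\xi^{2N+3}.
\label{claim2}
\end{equation}
Zero, one and two auxiliary fields thus give orders three, five and seven.

To prove these claims we use $X$ as a coordinate. It sends the point $y+d\hat n$, with $y\in\Gamma$, to $y-\xi s\hat n$. It therefore maps $\{\phi>0\}$ one-to-one onto $\Omega$, so that (\ref{claim1}) controls $c$ in the entire cell. Since $\partial_ns=-\phi/\xi$, we have $\nabla X=M-(1-\phi)\hat n\hat n^T$. Here $M\hat n=\hat n$, and the other eigenvalues of $M$ are $(1-\xi s\kappa_i)/(1+\kappa_id)\in[\frac13,3]$, with $\kappa_i$ the principal curvatures at $y$. Hence $dX=\phi J\,dx$.

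We regard every field as a function of either $x$ or $X$ and write
\begin{align*}
f'&=\hat n\cdot\nabla_Xf=\phi^{-1}\partial_nf,\\
(f,h)&=\int_\Omega fh\,dX,\qquad \|f\|^2=(f,f),\\
a(f,h)&=\int\phi J\,\nabla f\cdot M^{-2}\nabla h\,dx\\
&=\int_\Omega\left(\nabla_Xf\cdot\nabla_Xh-\omega f'h'\right)dX,\\
B(p,\eta)&=(\omega q_p,q_\eta)+\xi^2\int_L\partial_np\cdot\partial_n\eta\,dx .
\end{align*}
We abbreviate $a(f)=a(f,f)$ and $B(\eta)=B(\eta,\eta)$. The quantities $\|f\|^2$ and $a(f)$ are comparable to $\int\phi f^2dx$ and $\int\phi|\nabla f|^2dx$, uniformly in $\xi$ and $N$. Moreover $\|\phi f'\|^2\le a(f)$.

Equations (\ref{mu}) and (\ref{mp}) are understood in their weak form,
\begin{align}
(\partial_tu,\psi)+a(u,\psi)+(\omega q_p,\psi')&=0,\label{w1}\\
B(p,\eta)-(\omega u',q_\eta)&=0,\label{w2}
\end{align}
for all $\psi$ and $\eta$ with $\|\psi\|$, $a(\psi)$ and $B(\eta)$ finite. The integrals converge by (\ref{sphi}). A current whose normal component is bounded by $s$ times a square integrable function can be integrated by parts against such a $\psi$ with no term on $\Gamma$. Indeed, a cutoff $\min(1,s/\epsilon)$ produces an extra term bounded by the integral of a fixed integrable function over $s<\epsilon$, and this vanishes as $\epsilon\to0$.

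The second expression for $a$ explains the construction. Without $q_p$ the model is exactly the sharp problem, except that a fraction $\omega$ of the normal current is missing. Supplying $\omega u'$ itself would require the unbounded normal diffusivity $\phi^{-2}$ in the variable $x$. Equation (\ref{w2}) supplies a least squares fit instead, which is exact when $u'$ is a polynomial of degree $N$ in $s$ that vanishes on $\Gamma$.

Let us check that the model is well posed. On each normal segment,
$$
|\eta(\zeta)-\eta(0)|^2\le\int_{-1}^1|\partial_\zeta\eta|^2d\zeta .
$$
The matrix $\int_0^1\omega s^{k+l}ds$ is positive definite. Therefore $|\eta(0)|^2$ is at most $C\int_0^1\omega[\sum_ks^k\eta_k(0)]^2ds$, and hence at most $C\int_0^1\omega q_\eta^2ds+C\int_{-1}^1|\partial_\zeta\eta|^2d\zeta$. Multiplying by $\xi$ and integrating over $\Gamma$, we find
\begin{equation}
\int_L\left(|\eta|^2+\xi^2|\partial_n\eta|^2\right)dx\le CB(\eta).
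\label{coer}
\end{equation}
By (\ref{sphi}), $|\nabla\cdot(J\omega q_\eta\hat n)|\le C\phi\,(\xi^{-1}|\eta|+|\partial_n\eta|)$. An integration by parts then gives
\begin{equation}
|(\omega q_\eta,\psi')|\le C\xi^{-1}\|\psi\|\,B(\eta)^{1/2}.
\label{stiff}
\end{equation}
By the Riesz theorem, (\ref{w2}) has a unique solution $p=Pu$, with $B(Pu)\le C\xi^{-2}\|u\|^2$. The last term of (\ref{w1}) equals $B(Pu,P\psi)$, which is symmetric, nonnegative and bounded. The evolution is thus generated by a nonnegative self-adjoint operator. It has a unique solution, and $\|u\|$ never increases.

We now estimate the error. Take any bounded $p^*$ that is constant along normals, and put $\theta=p-p^*$ and $R=c'-q_{p^*}$ in the layer. Multiplying (\ref{sharp}) by $\psi$ gives
$$
(\partial_tc,\psi)+a(c,\psi)+(\omega c',\psi')=0 .
$$
Also $B(p^*,\eta)=(\omega q_{p^*},q_\eta)$. Subtracting these identities from (\ref{w1}) and (\ref{w2}) yields
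\begin{align}
(\partial_te,\psi)+a(e,\psi)&=(\omega(R-q_\theta),\psi'),\label{e1}\\
B(\theta,\eta)&=(\omega(e'+R),q_\eta).\label{e2}
\end{align}
When we add these with $\psi=e$ and $\eta=\theta$, the cross terms cancel:
$$
\tfrac12\tfrac{d}{dt}\|e\|^2+a(e)+B(\theta)=(\omega R,e'+q_\theta).
$$
The right side is at most
$$
\tfrac12a(e)+\tfrac12B(\theta)+\tfrac12\int(\omega^2\phi^{-2}+\omega)R^2dX .
$$
Since $\omega^2\phi^{-2}+\omega=\omega\phi^{-2}\le4s^{-2}$ and $e(0)=0$,
\begin{equation}
\|e(t)\|^2+\int_0^t[a(e)+B(\theta)]\,dt\le4\int_0^t\!\!\int_{s<1}\frac{R^2}{s^2}\,dX\,dt .
\label{master}
\end{equation}

The true depth below the membrane is $\xi s$. If $q_{p^*}$ is the Taylor polynomial of $c'$, then $|R|\le C(\xi s)^{N+1}$. The region $s<1$ has volume $O(\xi)$, and (\ref{claim1}) follows.

The constant in (\ref{master}) does not depend on $N$. At fixed $\xi$ we may therefore take for $q_{p^*}/s$ the Chebyshev series of $c'/s$ on $[0,1]$, truncated at degree $N-1$. Because $c'/s$ is smooth, $R/s$ is uniformly $O(N^{-r})$ for every $r$. This proves the second claim.

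The third claim follows by the duality argument of Aubin and Nitsche. Let $h$ be smooth and supported in $d<-d_0$, with $\int|h|\,dX=1$. For $t<\tau\le T$ let $z$ solve
$$
\partial_tz+\nabla_X^2z=0,\qquad z'|_\Gamma=0,\qquad z(\tau)=h .
$$
Then $\int|z|\,dX\le1$, and $z(\tau)$ vanishes near $\Gamma$. By local parabolic regularity \cite{lsu}, each derivative of $z$ is bounded within a distance $d_0/2$ of $\Gamma$, uniformly in $h$, $t$ and $\tau$. In the layer we can thus write $z'=q_\eta+Q$, with $\eta$ constant along normals and $|Q|\le C(\xi s)^{N+1}$.

We have $(e,\partial_tz)=a(e,z)+(\omega e',z')$, so that (\ref{e1}) gives
$$
\tfrac{d}{dt}(e,z)=(\omega(e'+R-q_\theta),z').
$$
For $\eta$ constant along normals, (\ref{e2}) states that $(\omega(e'+R-q_\theta),q_\eta)=0$. Hence
$$
(e(\tau),h)=\int_0^\tau\big(\omega\phi\,(e'+R-q_\theta),\,Q/\phi\big)\,dt .
$$
By (\ref{master}) and (\ref{sphi}), each factor is $O(\xi^{N+3/2})$ in the space-time $L^2$ norm over the layer. Taking the supremum over $h$ proves (\ref{claim2}).

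The model also has an exact conservation law. Setting $\psi=1$ in (\ref{w1}) shows that $\int\phi Ju\,dx=\int_\Omega c\,dX$ at all times. Since $\int\phi J\,dx$ is the true volume, the uniform state reached at long times is exact. For comparison, consider Eq.~(\ref{old}) on a disk of radius $r_0$, with initial data that vanish in the layer. There
$$
\int\phi\,dx=\pi(r_0^2+m\xi^2),\qquad m=\int\zeta^2|\partial_\zeta\varphi|\,d\zeta>0,
$$
so that even the final concentration is wrong at order $\xi^2$.

Next we include damping at a rate $\mu\ge0$ and production at the membrane. The sharp problem becomes $\partial_tc=\nabla^2c-\mu c$, with $\partial_nc=g$ on $\Gamma$. We extend $g$ as a constant along normals, and replace (\ref{mu}) and (\ref{mp}) by
\begin{align}
\phi J(\partial_tu+\mu u)&=\nabla\cdot\left[J\left(\phi M^{-2}\nabla u+\omega q_p\hat n\right)\right]+g\,\delta_\xi,\nonumber\\
\xi^2\nabla\cdot(\hat n\,\partial_np_k)&=J\omega s^k\left[\phi\,(g+q_p)-\partial_nu\right].
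\label{prod}
\end{align}
As in flux-based penalization \cite{sak}, the source is a divergence:
$$
\delta_\xi=\nabla\cdot(J\omega\hat n)=\phi J\,\nabla_X\cdot(\omega\hat n).
$$
It satisfies $\int g\,\delta_\xi\,dx=\int_\Gamma g$, so the mass balance remains exact.

To repeat the proof we write
$$
\nabla_X^2c=\nabla_X\cdot(\nabla_Xc-\omega g\hat n)+g\,\nabla_X\cdot(\omega\hat n).
$$
The first current has normal component $c'-g+\phi^2g$. This is $O(s)$, because $d(\phi^2)/ds=-2\partial_\zeta\varphi$ is bounded. Integration by parts gives
$$
(\partial_tc+\mu c,\psi)+a(c,\psi)+(\omega(c'-g),\psi')=\int g\,\delta_\xi\psi\,dx .
$$
With $R=c'-g-q_{p^*}$ we recover (\ref{e1}) and (\ref{e2}), apart from a term $\mu(e,\psi)$ on the left of (\ref{e1}). This term only helps in (\ref{master}). It drops out of the duality argument if $z$ solves $\partial_tz+\nabla_X^2z=\mu z$. All three claims therefore hold for (\ref{prod}).

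As a check that can be done by hand, take the disk with $\mu=0$, $g=2r_0$ and $c=r^2+4t$. Here $J=(r_0-\xi s)/r$. For $N=1$, the fields $u=(r_0-\xi s)^2+4t$ and $p_1=-2\xi$ satisfy $\partial_ru=\phi(g+q_p)$. The right side of the first equation in (\ref{prod}) is then $r^{-1}\partial_r[2(r_0-\xi s)^2]=4\phi J$. The model thus reproduces this solution exactly at finite $\xi$.

We now come to membrane kinetics. In the chemotaxis model of \cite{rappel,klr}, cAMP diffuses outside the cell and cGMP inside. The membrane switches among quiescent, activated and inhibited states at rates that depend on both concentrations, and the activated state releases cGMP. This is a special case of
\begin{equation}
\partial_t\rho=F(c,\rho),\qquad\partial_nc=G(c,\rho)\quad\text{on }\Gamma,
\label{kin}
\end{equation}
where $\rho$ lists the membrane densities, $c$ lists the diffusing species, and each normal points out of the domain of its species. We assume that the solution is smooth near $\Gamma$ and that $F$ and $G$ are globally Lipschitz. Polynomial rates are made so by clipping them outside the range of the solution.

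Each species is described by its own copy of (\ref{prod}), with the right side of the first equation multiplied by its diffusion constant. This factor affects only the constants below, and we suppress it. For an exterior species $d$ is replaced by $-d$, and hence $\phi$ by $1-\phi$. The walls of the surrounding box carry the same Dirichlet or Neumann condition as in the sharp problem.

The densities $\rho$ are defined at every point of $L$ and are initially constant along normals. They obey
\begin{gather}
\partial_t\rho=F(v,\rho),\qquad g=G(v,\rho),\nonumber\\
v=u+\xi\Big(sg+\sum_{k=1}^N\frac{s^{k+1}}{k+1}\,p_k\Big).
\label{read}
\end{gather}
The field $v$ integrates the fitted gradient back to the membrane, using only local values. In the weak form the source is still $\int g\,\delta_\xi\psi\,dx$, although $g$ may now vary along normals. We claim that for small $\xi$ this system has a unique solution and that (\ref{claim1}) holds for every species. Moreover the error in $\rho$ is $O(\xi^{N+3/2})$ in the layer average
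$$
|f|_L^2=\xi^{-1}\int_L\phi(1-\phi)f^2dx,
$$
which is the same norm for interior and exterior species.

The proof uses four inequalities. Put $[\psi]^2=\xi^{-1}\int_L\phi\psi^2dx$, so that $|\psi|_L\le[\psi]$, and put $\|\psi\|_1^2=\|\psi\|^2+a(\psi)$. Then
\begin{align}
\Big|\int f\,\delta_\xi\psi\,dx\Big|&\le C|f|_L[\psi],\label{i1}\\
|(\omega f,q_\eta)|&\le C\xi^{1/2}|f|_LB(\eta)^{1/2},\label{i2}\\
|\eta|_L&\le C\xi^{-1/2}B(\eta)^{1/2},\label{i3}\\
[\psi]^2&\le C\|\psi\|\,\|\psi\|_1+C\xi\,a(\psi).\label{i4}
\end{align}
For (\ref{i1}), note that $1-\varphi$ is nonnegative with bounded second derivative, so that $(\partial_\zeta\varphi)^2\le C(1-\varphi)$. This gives $|\delta_\xi|\le C\xi^{-1}\phi\sqrt{1-\phi}$, and the Cauchy--Schwarz inequality applies. Inequality (\ref{i2}) follows from $\omega\le2(1-\phi)$, and (\ref{i3}) from (\ref{coer}). For (\ref{i4}), integration of $\partial_s(s\psi^2)$ yields Hardy's inequality
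$$
\int_0^1\psi^2ds\le2\psi^2|_{s=1}+4\int_0^1s^2(\partial_s\psi)^2ds ,
$$
which we integrate over $\Gamma$. The usual trace inequality on $\{d<-\xi\}$, whose constant is uniform in $\xi$, bounds the first term. By (\ref{sphi}) the second is at most $C\xi\,a(\psi)$.

Fix $u$ and $\rho$. By (\ref{i2}) and (\ref{i3}), a change $f$ in $g$ changes $p$ by at most $C|f|_L$, and hence $v$ by at most $C\xi|f|_L$. For small $\xi$ the relation $g=G(v,\rho)$ is thus a contraction. Together with (\ref{stiff}), this makes $g$, $p$ and $v$ Lipschitz functions of $(u,\rho)$ in the norm $\|u\|+|\rho|_L$. By (\ref{stiff}) and (\ref{i1}), the system is then a globally Lipschitz perturbation of the linear diffusion defined by $a$. Picard iteration gives a unique solution.

Let $\gamma$, $\varrho$ and $w$ be the errors in $g$, $\rho$ and $v$, measured against the sharp values of $g$, $\rho$ and $c$ at the nearest point of $\Gamma$. We take $p^*$ from the Taylor polynomial. Since $c|_\Gamma=c+\xi\int_0^sc'ds$, the sharp solution satisfies the formula for $v$ up to $O(\xi^{N+2})$. Therefore
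$$
|w|_L\le[e]+\xi|\gamma|_L+C\xi^{1/2}B(\theta)^{1/2}+C\xi^{N+2},
$$
where squared norms are summed over species. We also have $|\gamma|_L\le C(|w|_L+|\varrho|_L)$. For small $\xi$ it follows that
$$
|w|_L^2+|\gamma|_L^2\le C\left([e]^2+|\varrho|_L^2+\xi B(\theta)+\xi^{2N+4}\right).
$$
The right sides of (\ref{e1}) and (\ref{e2}) acquire the terms $\int\gamma\,\delta_\xi\psi\,dx$ and $-(\omega\gamma,q_\eta)$, which are controlled by (\ref{i1}) and (\ref{i2}). In addition, $\frac{d}{dt}|\varrho|_L^2\le C(|w|_L^2+|\varrho|_L^2)$. The computation leading to (\ref{master}) now gives
\begin{multline*}
\tfrac{d}{dt}\left(\|e\|^2+|\varrho|_L^2\right)+a(e)+B(\theta)\\
\le C\left([e]^2+|\varrho|_L^2+\xi B(\theta)+\xi^{2N+3}\right).
\end{multline*}
For small $\xi$, (\ref{i4}) implies $C[e]^2\le\frac12a(e)+C'\|e\|^2$, and $C\xi B(\theta)\le\frac12B(\theta)$. Gronwall's lemma completes the proof.

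Regarding cost, all coefficients are explicit functions of $d$ and its derivatives, and they contain no length smaller than $\xi$. The auxiliary fields occupy only the layer and solve a symmetric positive definite problem whose operator is independent of time. Since $M=I+O(\xi)$, the largest decay rate on any Galerkin space is, by (\ref{stiff}), at most $1+O(\xi)$ times that of Eq.~(\ref{old}), plus $C\xi^{-2}$. At fixed $N$ the explicit time step therefore keeps its usual scaling with the lattice spacing. Discretization adds an error of its own, however, and the layer must be resolved well enough for the higher order to be visible. We have not carried out simulations.

Finally, we do not claim that the models with $N\ge1$ preserve positivity. If this property is required, fifth order can still be reached with $N=0$ by letting the profile overshoot. For $0<s\le1$ define it parametrically by
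\begin{gather}
\phi^{-2}=1+\beta(s),\qquad\zeta=-1+\int_s^1\sqrt{1+\beta}\,ds,\nonumber\\
\beta(s)=(1-s)^2(1-6s+7s^2)/s .
\label{over}
\end{gather}
We set $\phi=1$ on the inner side of this range and $\phi=0$ on the outer side. The quadratic factor is at least $-\frac27$ and is positive for $s\le\frac15$, so that $\beta\ge-\frac{32}{35}$. Also $1+\beta\le1/s$. The profile is thus bounded, its transition lies within $L$, and (\ref{sphi}) holds. Moreover $\phi^2$ is smooth in $s$ and vanishes at $s=0$. The change of variables and Eq.~(\ref{e1}) therefore remain valid, with $\theta=0$ and $R=c'-g$. For $g=0$ the model is a single diffusion equation with a positive tensor, and it obeys the maximum principle. The choice of $\beta$ ensures that
\begin{align}
\int_0^1s^2\beta\,ds&=\tfrac1{12}-\tfrac6{30}+\tfrac7{60}=0,\nonumber\\
\int_0^1s^3\beta\,ds&=\tfrac1{30}-\tfrac6{60}+\tfrac7{105}=0 .
\label{mom}
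\end{align}

To see that (\ref{claim2}) now holds with $\xi^5$, take $z$ as before and set
$$
W=\xi\int_s^1\beta R\,ds,\qquad Z=\xi\int_s^1\beta z'\,ds
$$
for $s<1$, with $W=Z=0$ elsewhere. Since $R$ and $z'$ are smooth and vanish on $\Gamma$, these functions are $O(\xi^2)$, as are their time and tangential derivatives. Their norms are thus $O(\xi^{5/2})$. From $\phi^2\beta=\omega$ we obtain
$$
a(W,\psi)=(\omega R,\psi')-(\nabla_\parallel^2W,\psi),
$$
where $\nabla_\parallel^2$ is the Laplacian on the surfaces in $\Omega$ parallel to $\Gamma$. By (\ref{e1}), $e-W$ solves the zero-flux model with the bulk source $(\nabla_\parallel^2-\partial_t-\mu)W$ and the initial value $-W$. Hence $\|e\|\le C\xi^{5/2}$.

The same identity for $Z$ gives $a(e,z+Z)=-(e,\nabla_X^2z+\nabla_\parallel^2Z)$. We put $\psi=z+Z$ in (\ref{e1}) and use $\omega(1+\beta)=\beta$, with the result
$$
\tfrac{d}{dt}(e,z+Z)=\big(e,(\partial_t-\mu+\nabla_\parallel^2)Z\big)+(\beta R,z').
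$$
The first term on the right is $O(\xi^5)$. The second equals
$$
\xi\int_\Gamma\int_0^1\beta\,\Big[Rz'\prod_i(1-\xi s\kappa_i)\Big]\,ds\,dy .
$$
The bracket has the form $A_2(\xi s)^2+A_3(\xi s)^3+O(\xi^4s^4)$, with $A_2$ and $A_3$ independent of $s$. By (\ref{mom}) this term is $O(\xi^5)$ as well. Since $e(0)=0$ and $Z(\tau)=0$, we conclude that $|(e(\tau),h)|\le C\xi^5$, and the supremum over $h$ gives the pointwise bound.

To summarize, the second order error of the phase field approach is not an unavoidable consequence of smearing the membrane. A geometric correction and $N$ interface fields raise the interior order to $2N+3$, keep the mass balance exact, and give convergence at finite width. Arbitrary order persists under nonlinear coupling between the membrane and the fields on both sides of it. Our proofs require a smooth, stationary membrane and a smooth solution. Moving cells remain to be treated, and we do not know whether a single field with bounded diffusivity and a maximum principle can exceed fifth order.

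\end{document}
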